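\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{example}[definition]{Example}

\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\oC}{\overline{\mathsf{C}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\fsf}{\mathsf{F}}
\newcommand{\Out}{\mathsf{O}}
\newcommand{\Act}{\mathsf{Act}}
\newcommand{\GF}{\mathsf{GF}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\Ev}{\mathsf{Ev}}
\newcommand{\Even}{\mathsf{Even}}
\newcommand{\Odd}{\mathsf{Odd}}
\newcommand{\Sz}{\mathsf{Sz}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\qinit}{q_{\mathsf{init}}}
\newcommand{\Dist}{\mathcal{D}}
\newcommand{\N}{\mathbb{N}}
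\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\brck}[1]{\llbracket #1 \rrbracket}

\title{From Local to Global Optimality by a Single Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Concurrent stochastic parity games need not have optimal strategies. Bordais, Bouyer and Le~Roux proved that both players have optimal strategies, and even positional ones, when the interaction at each state behaves well in games with a single non-trivial state. We give a short proof of their theorem in its precise form, with the same bounds on the colors. The core of the proof is one induction on finite sets, in which no probability appears.
\end{abstract}

\section{Introduction}

Games on finite graphs describe a system that interacts forever with an adversary. In a concurrent game, Players $\A$ and $\B$ choose their actions simultaneously, and the two actions determine the distribution of the next state. Under a parity objective, every state has an integer color, and Player $\A$ wins when the largest color that recurs is even.

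If the players take turns, both can play optimally by looking only at the current state, that is, positionally~\cite{Zie98,CJH04}. With simultaneous moves the game still has a value~\cite{Mar98}, but optimal strategies may fail to exist, and approaching the value may require infinite memory~\cite{AH00}. Bordais, Bouyer and Le~Roux found a condition that restores the good behavior and can be checked one state at a time.

\begin{theorem}[\cite{BBL24}]\label{thm:intro}
A finite concurrent parity game whose game forms are all positionally optimizable has a positional optimal strategy for each player.
\end{theorem}

The game form of a state is the table that sends pairs of actions to distributions over successors. It is positionally optimizable when both players have positional optimal strategies in every game obtained by letting each outcome either stop the play with a fixed payoff, or show a color and return to the table. The main theorem of~\cite{BBL24}, which is Theorem~\ref{thm:main} below, is finer in two ways. It tests each table only against a bounded range of colors. It also provides one such test game per state, so that \emph{any} choice of optimal strategies in the test games is optimal in the whole game. We prove this finer statement.

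The only earlier proof that we know of is the one in~\cite{BBL24}; see also the thesis~\cite{Bor23}. It runs an algorithm that sorts states into layers of virtual colors, merges and resets layers, and maintains an invariant about auxiliary games attached to the layers. We replace the algorithm, its invariant, the auxiliary games and the termination argument by Lemma~\ref{lem:induction}, an induction with two cases. No lemma of~\cite{BBL24} is assumed, and neither is the positional determinacy of turn-based games or of Markov decision processes. We use only the existence of the value and two textbook facts of probability.

Several ideas come from earlier work. From~\cite{BBL24} we keep the plan of treating states of equal value together, which is also used in~\cite{CJH04}, and of summarizing the surroundings of a state by recoloring the other states. Lemma~\ref{lem:local} is a variant of their description of optimal strategies in test games; related one-step conditions underlie the fixed-point formulas of~\cite{Cha11}. Our induction follows the pattern of the recursion of McNaughton~\cite{McN93} and Zielonka~\cite{Zie98}. Removing one state of top color instead of an attractor is in the spirit of the proofs of Haddad~\cite{Had18} and Le~Roux~\cite{LeR18} for turn-based games, and of Karelovic and Zielonka~\cite{KZ15} for values of concurrent games. Lemma~\ref{lem:ec} is the usual end component argument~\cite{dA97}. Our contribution is the statement of Lemma~\ref{lem:induction}, which lets such a recursion work for concurrent games within the allowed range of colors.

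\section{Preliminaries and Game Forms}

We write $\brck{i,j}$ for the set of integers from $i$ to $j$. For $d\in\N$, $\Even(d)$ is the least even integer that is at least $d$, and $\Odd(d)$ is the least odd one. Even integers \emph{favor} Player $\A$ and odd integers favor Player $\B$. The opponent of a player $\C$ is $\oC$.

The set of distributions on a finite set $Q$ is $\Dist(Q)$. For $\mu\in\Dist(Q)$, we write $\Sp(\mu)$ for its support, $\mu[Z]$ for the mass of a set $Z$, and $\E_\mu[v]:=\sum_{r}\mu(r)v(r)$ for the mean of a function $v$.

We use two standard facts; see~\cite{Wil91}. A bounded submartingale $(M_n)$ converges almost surely, and its limit has expectation at least $\E[M_0]$. The conditional Borel--Cantelli lemma says that, for events $A_n$ adapted to a filtration $(\mathcal H_n)$, almost surely infinitely many $A_n$ occur if $\sum_n\Prb[A_{n+1}\mid\mathcal H_n]=\infty$.

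\begin{definition}[Game form]
A \emph{game form} $\F$ on a finite set $\Out$ of outcomes consists of non-empty finite sets of actions $\Act_\A$ and $\Act_\B$ and a map $\varrho:\Act_\A\times\Act_\B\to\Dist(\Out)$. A \emph{$\GF$-strategy} of Player $\C$ is an element of $\Dist(\Act_\C)$. Together with an action or a $\GF$-strategy of the opponent, it \emph{induces} a distribution on $\Out$, obtained by averaging $\varrho$.
\end{definition}

\section{Concurrent games}

\begin{definition}[Parity game]
A \emph{parity game} $\G$ has a finite set $Q$ of states. Some of them may be \emph{stopping states}, each carrying a number in $[0,1]$. Every other state $q$ has a color $\col(q)\in\N$ and a game form $\fsf(q)$ on $Q$, which is used to draw the next state. A play that reaches a stopping state ends there, and its \emph{payoff} is the number carried by that state. An infinite play has payoff $1$ if the largest color seen infinitely often is even, and $0$ otherwise.
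\end{definition}

\begin{definition}[Strategies and value]
A \emph{strategy} maps each finite sequence of states ending in a non-stopping state $q$ to a $\GF$-strategy in $\fsf(q)$. It is \emph{positional} if it depends only on $q$. An initial state $q$ and strategies $\s_\A,\s_\B$ define a random play $\rho_0\rho_1\cdots$. By Martin's determinacy theorem~\cite{Mar98},
\[
\sup_{\s_\A}\inf_{\s_\B}\E_q^{\s_\A,\s_\B}[\mathrm{payoff}]
=\inf_{\s_\B}\sup_{\s_\A}\E_q^{\s_\A,\s_\B}[\mathrm{payoff}].
\]
This number is the \emph{value} $\chi(q)$. A strategy of Player $\A$ (resp.\ $\B$) is \emph{optimal} if, from every state $q$ and against every opposing strategy, the expected payoff is at least (resp.\ at most) $\chi(q)$.
\end{definition}

\section{Local Environments}

We recall from~\cite{BBL24} the games against which a game form is tested.

\begin{definition}[Environment and local game]
An \emph{environment} on $\Out$ is a triple $E=\langle c,d,p\rangle$, where $c\le d$ are in $\N$ and
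\[
p:\Out\to\{\qinit\}\uplus\{k_0,\dots,k_d\}\uplus[0,1].
\]
Its \emph{sizes} are $\Sz_\A(E):=\Even(d)-c$ and $\Sz_\B(E):=\Odd(d)-c$.

For a game form $\F$ on $\Out$, the \emph{local game} of $(\F,E)$ is the following parity game. At the state $\qinit$, of color $c$, the players play $\F$, and the outcome $o$ leads to $p(o)$. The state $k_i$ has color $i$ and leads back to $\qinit$. Each $x\in[0,1]$ in the image of $p$ is a stopping state carrying $x$.
\end{definition}

\begin{definition}[Positionally maximizable game forms]
A $\GF$-strategy is \emph{optimal w.r.t.}\ $(\F,E)$ if playing it at every visit to $\qinit$ is optimal in the local game. The form $\F$ is \emph{positionally maximizable up to $n$} w.r.t.\ Player $\C$ if this player has such a $\GF$-strategy for every $E$ with $\Sz_\C(E)\le n$. It is \emph{positionally optimizable} if this is true for both players and all $n$.
\end{definition}

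\section{The main theorem}

\begin{definition}[Slices and generated strategies]
The \emph{slice} $Q_u$ of a parity game is its set of non-stopping states of value $u$. When it is non-empty, we let $d_u:=\max\col[Q_u]$, $e_u:=\Even(d_u)$ and $o_u:=\Odd(d_u)$.

An \emph{environment function} $\Ev$ gives an environment on $Q$ to each non-stopping state. A positional strategy $\s$ is \emph{generated} by $\Ev$ if every $\s(q)$ is optimal w.r.t.\ $(\fsf(q),\Ev(q))$.
\end{definition}

\begin{theorem}[\cite{BBL24}]\label{thm:main}
Let $\G$ be a parity game. Suppose that, for every $u$ and every $q\in Q_u$, the form $\fsf(q)$ is positionally maximizable
\begin{itemize}
\item up to $e_u-\col(q)$ w.r.t.\ Player $\A$, and
\item up to $o_u-\col(q)$ w.r.t.\ Player $\B$.
\end{itemize}
Then, for each player $\C$, there is an environment function $\Ev_\C$ that generates at least one positional strategy of Player $\C$, and all the positional strategies of Player $\C$ that it generates are optimal in $\G$.
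\end{theorem}

Theorem~\ref{thm:intro} is an immediate consequence. Call an environment \emph{adapted} to $q\in Q_u$ if it has the form $\langle\col(q),d_u,p\rangle$, where $p$ takes its values in $\{k_i\mid\col(q)\le i\le d_u\}\uplus[0,1]$. Its two sizes are $e_u-\col(q)$ and $o_u-\col(q)$. So the assumption of Theorem~\ref{thm:main} implies the following, which is all that we use.
\begin{itemize}
\item[(H)] If $E$ is adapted to $q$, then both players have an optimal $\GF$-strategy w.r.t.\ $(\fsf(q),E)$.
\end{itemize}

It is enough to construct $\Ev_\A$ from (H), using only adapted environments. Indeed, exchange the players, add $1$ to all colors (so that $k_i$ becomes $k_{i+1}$), and replace each stopping payoff $x$ by $1-x$. This turns the payoff $x$ of any play into $1-x$, in $\G$ and in the local games. It therefore preserves the partition into slices and the optimal strategies, and it is a bijection on adapted environments. Hence (H) holds in the new game, where the construction for Player $\A$ yields $\Ev_\B$.

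\section{The proof}

Until the final proof of Theorem~\ref{thm:main}, we fix a value $u>0$ whose slice is non-empty. We write $V:=Q_u$, $d:=d_u$ and $e:=e_u$. Note that $d\le e\le d+1$.

\subsection{Outline of the proof}

We put integer labels on the states of $V$. A state $q$ and a labeling $f$ define a local game, and we declare a winner by comparing its value with $u$. The winner can make sure that, whenever the next state surely lies in $V$, the largest label that may come next has his or her parity (Subsection~\ref{sub:local}).

We then forget everything about the game except the colors and these winners. An induction shows that either Player $\A$ can choose one labeling per state so as to control all of $V$, or Player $\B$ can do so on a non-empty part of $V$ (Subsection~\ref{sub:induction}). The second alternative would push the value of that part below $u$. So the first one holds, and it provides the environments (Subsection~\ref{sub:end}).

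\subsection{Extracting an environment from a labeling}\label{sub:local}

\begin{definition}[Labelings and local winners]
A \emph{labeling} is a map $f:V\to\brck{0,e}$. A non-empty set $X\subseteq V$ is \emph{$f$-good} for the player favored by $\max f[X]$.

The labeling $f$ is \emph{admissible} at $q\in V$ if $f(r)\ge\col(q)$ for all $r\in V$. In that case we let $E_{q,f}:=\langle\col(q),d,p\rangle$, where, for $r\in Q$,
\[
p(r):=\begin{cases}
k_{f(r)} & \text{if } r\in V \text{ and } f(r)<e,\\
\chi(r) & \text{otherwise.}
\end{cases}
\]
Player $\A$ \emph{wins} $(q,f)$ if $\qinit$ has value at least $u$ in the local game of $(\fsf(q),E_{q,f})$. Otherwise Player $\B$ wins $(q,f)$.
\end{definition}

States with the top label $e$ are thus sent to the stopping state $u$. The other labels lie between $\col(q)$ and $e-1\le d$, so $E_{q,f}$ is adapted to $q$.

\begin{lemma}\label{lem:local}
Suppose that Player $\C$ wins $(q,f)$. Let $\mu\in\Dist(Q)$ be induced in $\fsf(q)$ by an action of the opponent and a $\GF$-strategy of Player $\C$ that is optimal w.r.t.\ $(\fsf(q),E_{q,f})$.
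\begin{itemize}
\item[(i)] If $\Sp(\mu)\subseteq V$, then $\Sp(\mu)$ is $f$-good for $\C$.
\item[(ii)] If $\Sp(\mu)\not\subseteq V$, then $\E_\mu[\chi]\ge u$ when $\C=\A$, and $\E_\mu[\chi]<u$ when $\C=\B$.
\end{itemize}
\end{lemma}

\begin{proof}
Let the players repeat this action and this $\GF$-strategy in the local game, starting from $\qinit$, and let $w$ be the expected payoff. By optimality, $w\ge u$ if $\C=\A$, and $w<u$ if $\C=\B$. The outcomes of the successive rounds are independent and have law $\mu$. Let $Z$ be the set of $r\in\Sp(\mu)$ such that $p(r)$ is a stopping state.

If $Z=\emptyset$, then $\Sp(\mu)\subseteq V$. By admissibility, the largest color seen infinitely often is almost surely $\max f[\Sp(\mu)]$. So $w=1$ if this number is even and $w=0$ if it is odd. As $0<u\le1$, this gives (i).

If $Z\ne\emptyset$, the play stops almost surely and $w=\sum_{r\in Z}\mu(r)\chi(r)/\mu[Z]$. Since $\chi=u$ on $\Sp(\mu)\setminus Z$, we have
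\[
\E_\mu[\chi]-u=\mu[Z]\cdot(w-u),
\]
which gives (ii). If moreover $\Sp(\mu)\subseteq V$, then $w=u$, so $\C=\A$. The states of $Z$ then have the top label $e$, which is even, and this gives (i).
\end{proof}

\subsection{Holding a set of states}\label{sub:induction}

\begin{definition}[Plans]
A \emph{plan} of Player $\C$ on $S\subseteq V$ is a family $(f_q)_{q\in S}$ of labelings such that $f_q$ is admissible at $q$ and $\C$ wins $(q,f_q)$. The \emph{moves} of the plan at $q$ are the sets that are $f_q$-good for $\C$.

Given $H\subseteq S$, draw an edge from $q\in H$ to $r$ whenever $r\in X\subseteq H$ for some move $X$ at $q$. A non-empty $H$ is an \emph{end component} of the plan if, for all $q,r\in H$, equal or not, there is a path with at least one edge from $q$ to $r$.
\end{definition}

Whether $H$ is an end component depends only on the labelings $f_q$ with $q\in H$.

\begin{definition}[Holding a set]
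Let $f$ be a labeling. Player $\C$ \emph{holds $S$ under $f$} if $\C$ has a plan on $S$ such that:
\begin{itemize}
\item[(a)] every move $X$ at a state of $S$ with $X\not\subseteq S$ is $f$-good for $\C$;
\item[(b)] for every end component $H$, the color $\max\col[H]$ favors $\C$.
\end{itemize}
\end{definition}

Condition (a) is about leaving $S$ and refers to the labels. Condition (b) is about staying in $S$ and refers to the true colors.

\begin{example}
Let $Q=\{x,y,z\}$, with colors $2,1,1$. The state $x$ leads to $z$, and the game forms at $y$ and $z$ are
$\left[\begin{smallmatrix}x&z\\z&x\end{smallmatrix}\right]$ and
$\left[\begin{smallmatrix}y&z\\z&y\end{smallmatrix}\right]$.
All states have value $1$, and $e=2$. Listing labels in the order $x,y,z$, Player $\A$ has the plan
\[
f_x=(2,2,2),\qquad f_y=(2,1,1),\qquad f_z=(2,2,1).
\]
Every move at $z$ contains $x$ or $y$, and every move at $y$ contains $x$. So every end component contains $x$, and Player $\A$ holds $Q$ under any labeling. Notice that $y$ is a target when seen from $z$, but not when seen from itself.
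\end{example}

The next lemma is the heart of the proof. It uses nothing about the local games, except that each of them has a winner.

\begin{lemma}\label{lem:induction}
Let $m\in\brck{0,e}$, and let $\C$ be the player favored by $m$. Let $f$ be a labeling with $f\ge m$ on $V$, and let $S\subseteq V$ satisfy $\col(q)\le m=f(q)$ for all $q\in S$. Then $\C$ holds $S$ under $f$, or $\oC$ holds a non-empty subset of $S$ under $f$.
\end{lemma}

\begin{proof}
We use induction on $|S|+m$. The empty set is held with the empty plan, so let $S\ne\emptyset$. Assume that $\oC$ holds no non-empty subset of $S$ under $f$. This assumption passes to subsets of $S$. By induction, \emph{$\C$ holds every proper subset of $S$ under $f$}. We show that $\C$ also holds $S$.

\medskip\noindent
\emph{Case 1: some $q\in S$ has color $m$.} Then $f$ is admissible at $q$. Suppose that $\oC$ wins $(q,f)$, and consider the plan of $\oC$ on $\{q\}$ given by $f_q:=f$. It satisfies (a) by the definition of moves. It has no end component, because $f(q)=m$ favors $\C$ and so $\{q\}$ is not a move. Thus $\oC$ holds $\{q\}$ under $f$, against our assumption.

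So $\C$ wins $(q,f)$. Take a plan with which $\C$ holds $S\setminus\{q\}$ under $f$, and extend it by $f_q:=f$. Condition (a) holds at $q$ by the definition of moves. It holds at the other states because $X\not\subseteq S$ implies $X\not\subseteq S\setminus\{q\}$. For (b), an end component that contains $q$ has largest color $m$, and any other is an end component of the plan on $S\setminus\{q\}$.

\medskip\noindent
\emph{Case 2: all colors in $S$ are less than $m$.} Then $m\ge1$. Let $g$ be the labeling equal to $m-1$ on $S$ and to $f$ elsewhere. The labels outside $S$ are at least $m$, so
\begin{equation}\label{eq:same}
\max g[X]=\max f[X]\qquad\text{for all }X\subseteq V\text{ with }X\not\subseteq S.
\end{equation}
Hence $\oC$ does not hold $S$ under $g$, since the same plan would hold $S$ under $f$. Apply the induction hypothesis to $m-1$, $g$ and $S$, where the favored player is $\oC$. It shows that $\C$ holds a non-empty set $D\subseteq S$ under $g$. Player $\C$ also holds the proper subset $S\setminus D$ under $f$. We check that the union of the two plans holds $S$ under $f$.

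For (a), let $X\not\subseteq S$ be a move at $q\in S$. If $q\in S\setminus D$, then $X$ is $f$-good for $\C$ by (a) for $S\setminus D$. If $q\in D$, then $X$ is $g$-good for $\C$ by (a) for $D$, hence $f$-good by~\eqref{eq:same}.

For (b), observe that a move $X\subseteq S$ at a state of $D$ must be contained in $D$. Otherwise it would be $g$-good for $\C$ by (a) for $D$, whereas $\max g[X]=m-1$ favors $\oC$. So no edge of an end component goes from $D$ to $S\setminus D$. Each end component therefore lies within $D$ or within $S\setminus D$, and is an end component of one of the two plans.
\end{proof}

\subsection{From plans to optimal strategies}\label{sub:end}

A positional strategy $\s$ of Player $\C$ \emph{follows} a plan $(f_q)_{q\in S}$ of that player if $\s(q)$ is optimal w.r.t.\ $(\fsf(q),E_{q,f_q})$ for all $q\in S$. By (H), every plan is followed by some strategy. When $\s$ is fixed, we write $\mu_{q,b}$ for the distribution induced in $\fsf(q)$ by $\s(q)$ and an action $b$ of the opponent.

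\begin{lemma}\label{lem:ec}
Let $\s$ follow a plan of Player $\C$ on $S$ that satisfies (b). From any state and against any opposing strategy, the following holds almost surely: if the play is infinite and eventually stays in $S$, then the largest color seen infinitely often favors $\C$.
\end{lemma}

\begin{proof}
Record the opponent's actions along with the states. Each time the opponent plays $b$ at $q$, the next state has law $\mu_{q,b}$, whatever the past. So, almost surely, that state is always in $\Sp(\mu_{q,b})$. By the conditional Borel--Cantelli lemma, it is also almost sure that, for each pair $(q,b)$ occurring infinitely often, all states of $\Sp(\mu_{q,b})$ occur infinitely often.

Consider an infinite play with these two properties, whose set $H$ of states seen infinitely often is contained in $S$. If a step from $q$ to $r$ is taken infinitely often, then it is taken infinitely often with the same action $b$. Thus $r\in\Sp(\mu_{q,b})\subseteq H$. By Lemma~\ref{lem:local}(i), $\Sp(\mu_{q,b})$ is a move at $q$, so this step is an edge in $H$. From some time on, the play takes only such steps, and it keeps visiting all of $H$. Hence $H$ is an end component, and (b) applies.
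\end{proof}

\begin{lemma}\label{lem:slice}
Player $\A$ holds $V$ under the constant labeling $e$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lem:induction} with $m=e$ and $S=V$, Player $\B$ holds a non-empty set $D\subseteq V$ under the constant labeling $e$. No set is good for him under this labeling. So, by (a), all the moves of his plan are contained in $D$. Let $\s$ follow this plan.

Let $q\in D$, and let $a$ be an action of Player $\A$ with $\Sp(\mu_{q,a})\not\subseteq D$. This support is not a move, so Lemma~\ref{lem:local}(i) shows that it is not contained in $V$. Lemma~\ref{lem:local}(ii) then gives $\E_{\mu_{q,a}}[\chi]<u$. As $\chi=u$ on $D$, the mean of $\chi$ under $\mu_{q,a}$, conditioned on being outside $D$, is also less than $u$. There are finitely many such pairs $(q,a)$, so all these conditional means are at most some $u'\in[0,u)$. Fix $\varepsilon$ with $0<\varepsilon<u-u'$.

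Start in $D$, and let $T$ be the first time at which the play is outside $D$. Let Player $\B$ play $\s$ before time $T$, and then switch to a strategy that keeps the expected payoff from $\rho_T$ at most $\chi(\rho_T)+\varepsilon$. Fix any strategy of Player $\A$. By Lemma~\ref{lem:ec}, almost all plays with $T=\infty$ have payoff $0$. For $n\ge1$, conditioning on the history and on the action of Player $\A$ at time $n-1$ gives $\E[\chi(\rho_T)\mathbf 1_{T=n}]\le u'\,\Prb[T=n]$. Therefore
\[
\E[\mathrm{payoff}]\le\sum_{n\ge1}\E\bigl[(\chi(\rho_T)+\varepsilon)\mathbf 1_{T=n}\bigr]\le u'+\varepsilon<u.
\]
This is impossible, since the states of $D$ have value $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each non-empty slice $Q_u$ with $u>0$, take the plan $(f_q)_{q\in Q_u}$ given by Lemma~\ref{lem:slice}, and set $\Ev_\A(q):=E_{q,f_q}$. For $q\in Q_0$, let $\Ev_\A(q)$ be any adapted environment. By (H), $\Ev_\A$ generates some positional strategy of Player $\A$. Let $\s$ be any such strategy; it follows all these plans.

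For every non-stopping state $q$ and every action $b$ of Player $\B$, we have $\E_{\mu_{q,b}}[\chi]\ge\chi(q)$. This is trivial if $\chi(q)=0$. It is an equality if $\mu_{q,b}$ is supported in the slice of $q$. In the remaining case it is Lemma~\ref{lem:local}(ii).

Fix an initial state $q$ and a strategy of Player $\B$, and prolong stopped plays by repeating their last state. Then $(\chi(\rho_n))_n$ is a bounded submartingale. It converges almost surely to some $L$ with $\E[L]\ge\chi(q)$. Since $\chi$ takes finitely many values, the sequence is almost surely eventually equal to $L$.

If the play stops, its payoff is $L$. If it is infinite and $L>0$, it eventually stays in the slice $Q_L$. By Lemma~\ref{lem:ec}, applied to each of the finitely many slices, its payoff is then almost surely $1$. If $L=0$, the payoff is trivially at least $L$. Hence $\E[\mathrm{payoff}]\ge\E[L]\ge\chi(q)$, and $\s$ is optimal.

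All the environments used are adapted, so the case of Player $\B$ follows by the symmetry described after (H).
\end{proof}

\begin{thebibliography}{99}

\bibitem{dA97}
L.~de Alfaro.
\emph{Formal Verification of Probabilistic Systems}.
PhD thesis, Stanford University, 1997.

\bibitem{AH00}
L.~de Alfaro and T.~A. Henzinger.
Concurrent omega-regular games.
In \emph{LICS 2000}, pages 141--154.

\bibitem{Bor23}
B.~Bordais.
\emph{Concurrent two-player antagonistic games on graphs}.
PhD thesis, Universit\'e Paris-Saclay, 2023.

\bibitem{BBL24}
B.~Bordais, P.~Bouyer and S.~Le~Roux.
From local to global optimality in concurrent parity games.
In \emph{CSL 2024}, LIPIcs 288, pages 18:1--18:21.
We follow the definitions and the statement of the full version, arXiv:2311.14373.

\bibitem{Cha11}
K.~Chatterjee.
Bounded rationality in concurrent parity games.
arXiv:1107.2146, 2011.

\bibitem{CJH04}
K.~Chatterjee, M.~Jurdzi\'nski and T.~A. Henzinger.
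Quantitative stochastic parity games.
In \emph{SODA 2004}, pages 121--130.

\bibitem{Had18}
S.~Haddad.
Memoryless determinacy of finite parity games: another simple proof.
\emph{Information Processing Letters}, 132:19--21, 2018.

\bibitem{KZ15}
B.~Karelovic and W.~Zielonka.
Nearest fixed points and concurrent priority games.
In \emph{FCT 2015}, LNCS 9210.

\bibitem{LeR18}
S.~Le~Roux.
Memoryless determinacy of infinite parity games: another simple proof.
arXiv:1803.00655, 2018.

\bibitem{Mar98}
D.~A. Martin.
The determinacy of Blackwell games.
\emph{Journal of Symbolic Logic}, 63(4):1565--1581, 1998.

\bibitem{McN93}
R.~McNaughton.
Infinite games played on finite graphs.
\emph{Annals of Pure and Applied Logic}, 65(2):149--184, 1993.

\bibitem{Wil91}
D.~Williams.
\emph{Probability with Martingales}.
Cambridge University Press, 1991.

\bibitem{Zie98}
W.~Zielonka.
Infinite games on finitely coloured graphs with applications to automata on infinite trees.
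\emph{Theoretical Computer Science}, 200(1--2):135--183, 1998.

\end{thebibliography}

\end{document}
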